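\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Boxicity of Cartesian Powers: a Tight Lower Bound\\
for Piecewise Linear Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\restate}[1]{\medskip\noindent\textbf{Proof of #1}\\[3pt]
\emph{Statement.}}
\DeclareMathOperator{\cubicity}{cubicity}
\def\R{\mathbb{R}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\Gcd{G^{\Box d}}

\begin{document}
\maketitle

\begin{abstract}
The boxicity of the $d$-th Cartesian power of a fixed graph with an edge is
known to lie between $\Omega(\log\log d)$ and $O(\log d/\log\log d)$. So is the
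dimension of the two middle levels of the Boolean lattice. We prove that the
upper bound is the correct one for piecewise linear representations. Suppose
that, along each axis, the sorted lists of left and of right endpoints can each
be cut into $m$ pieces, every piece being sorted by a linear function. The
pieces may be arbitrary sets of vertices. Then the number of axes is at least
$(\frac12-o(1))\log d/\log\log(md)-1$, which is tight up to a constant factor
for all quasi-polynomial $m$. For the middle levels and polynomial $m$ we obtain
the exact asymptotics. The problem with no restriction on $m$ remains open. We
also show that the cubicity of the $d$-th direct power of $K_q$ is in
$\Theta(dq\log q)$, which answers a question of Chandran, Imrich, Mathew and
Rajendraprasad in the negative.

\vspace{1ex}\noindent\textbf{Keywords:} boxicity, cubicity, graph products,
hypercube, poset dimension, Boolean lattice.
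\end{abstract}

\section{Introduction}

A \emph{$b$-box} is a product of $b$ closed real intervals. It is a
\emph{$b$-cube} if all these intervals have length one.

\begin{definition}[Boxicity, Cubicity \cite{Roberts}]
A \emph{$b$-box ($b$-cube) representation} of a graph assigns a $b$-box
($b$-cube) to every vertex so that two distinct vertices are adjacent exactly
when their boxes meet. The least possible $b$ is the \emph{boxicity}
(\emph{cubicity}) of the graph.
\end{definition}

\begin{definition}[Graph powers]
The \emph{Cartesian power} $\Gcd$ and the \emph{direct power} $G^{\times d}$
have vertex set $V(G)^d$. Two tuples are adjacent in $\Gcd$ if they are adjacent
in one position and equal in the others. They are adjacent in $G^{\times d}$ if
they are adjacent in every position.
\end{definition}

Chandran, Imrich, Mathew and Rajendraprasad \cite{CIMR} studied the growth of
the boxicity of $\Gcd$ with $d$. They showed that for every $G$ with an edge it
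has the same order as for the hypercube $K_2^{\Box d}$. Using \cite{ABC}, they
also showed that this is the order of the largest dimension of a poset formed by
two adjacent levels of the Boolean lattice on $d$ elements. For that dimension,
a lower bound of $\Omega(\log\log d)$ follows from the work of Spencer
\cite{Spencer}. Brightwell, Kierstead, Kostochka and Trotter \cite{BKKT} proved
an upper bound of $O(\log d)$, and Kostochka \cite{Kostochka} lowered it to
$O(\log d/\log\log d)$ in 1997. To our knowledge neither order has been improved
since.

We close this exponential gap for a large class of representations. The class is
defined by two parameters which measure how far an ordering of the vertices is
from being linear.

\begin{definition}[Runs, type]
\label{definitionType}
A \emph{weight function} on $V(G)^d$ is a function
$w(x)=w_1(x_1)+\cdots+w_d(x_d)$, where $w_j:V(G)\to\R$. A list of vertices is a
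\emph{run} if some weight function strictly increases along it. A linear order
on a set of vertices has \emph{type $(p,m)$} if it can be split into at most $p$
subsequences, called \emph{strands}, each of which is a concatenation of at most
$m$ runs.

A box representation of $\Gcd$ has type $(p,m)$ if, on every axis, the left
endpoints are non-decreasing along some order of type $(p,m)$, and the same
holds for the right endpoints.
\end{definition}

Each run has its own weight function, whose coefficients may be of any size.
Nothing is assumed about which vertices lie in which run, or about how the
strands interleave. For instance, sorting first by an arbitrary hash of $\ell$
bits, and then by a weight function that depends on the hash, gives type
$(1,2^{\ell})$. Sorting by a function that is affine on each of $p$ arbitrary
sets gives type $(p,1)$. Every representation of the hypercube has type
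$(1,2^d)$.

Our main result is a trade-off between the dimension and the type. It shows that
Kostochka's order of growth cannot be beaten with polylogarithmically many
strands and quasi-polynomially many runs. This falls short of determining the
boxicity of the hypercube, since the bound says nothing when $m$ is exponential
in $d$.

For $p=m=1$ the problem is a finite relative of the relaxation complexity of the
simplex, which Averkov, Keil and Weltge \cite{AKW} showed to be logarithmic. In
that case a comparison of two vertices depends only on their difference. The
point of our theorem is that it survives arbitrary partitions of the vertex set,
which destroy this invariance.

We also settle the question on direct products that was left open in
\cite{CIMR}. The results are stated in Section~\ref{sectionResults} and proved
in the appendices.

\subsection{Notational note}

Logarithms are binary, and $[n]=\{1,\ldots,n\}$. We identify the vertices of
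$K_2^{\Box n}$ with the subsets of $[n]$. Up to a constant, a weight function is
then $w(S)=\sum_{a\in S}w(a)$. The subsets of sizes $k$ and $k+1$, ordered by
inclusion, form the poset $B_n(k,k+1)$. A \emph{realiser} of a poset is a family
of linear extensions whose intersection is the poset, and the \emph{dimension}
is the least size of a realiser. A realiser of $B_n(k,k+1)$ has type $(p,m)$ if
the restriction of each extension to the $k$-sets has that type. The
\emph{trace} of a set $X$ on a set $J$ is $X\cap J$.

\section{Our Results}
\label{sectionResults}

\subsection{Cartesian products}

The main theorem concerns the two middle levels.

\begin{theorem}
\label{theoremLower}
Let $n=2k+1\geq 3$. If $B_n(k,k+1)$ has a realiser of size $t$ and type $(p,m)$,
then
\[
n\leq\left(2^{20}\,p\log(mn)\right)^{t+1}.
\]
\end{theorem}

The proof maintains a dense family of $k$-sets, each with many usable edges to
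the upper level. In every step one of two things happens. Either many usable
edges have nearly the largest weight in one order, and then that order can be
discarded at the price of a factor $O(\log(mn))$ in the number of usable edges.
Or Sperner's theorem shows that the family is much denser in a subcube that
keeps most of the usable edges. The first alternative is in the spirit of the
proof of the sunflower lemma \cite{ER}. The second uses Sperner's theorem much
as Erd\H{o}s did for the Littlewood--Offord problem \cite{Erdos}.

To see that the bound is tight we need a construction of small type. The
following one is a variant of the recursive constructions in
\cite{BKKT,Kostochka}.

\begin{theorem}
\label{theoremUpper}
Let $n\leq\prod_{s=2}^{t}\floor{s/2}$. Then every $B_n(k,k+1)$ has a realiser of
size at most $t$ and type $(1,1)$, and $K_2^{\Box n}$ has a $(t+2)$-box
representation of type $(1,2)$.
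\end{theorem}

The logarithm of this product is $t\log t-O(t)$. So the two theorems agree even
in the leading constant.

\begin{corollary}
\label{corollaryMiddle}
Let $n=2k+1$, $p\leq(\log n)^{o(1)}$ and $\log m\leq(\log n)^{1+o(1)}$. The
least size of a realiser of $B_n(k,k+1)$ of type $(p,m)$ is
$(1+o(1))\log n/\log\log n$.
\end{corollary}

For Cartesian powers we obtain the following.

\begin{corollary}
\label{corollaryCartesian}
Let $G$ be a fixed graph with at least one edge, and let $d\geq3$. Every $b$-box
representation of $\Gcd$ of type $(p,m)$ satisfies
\[
2b+1\geq\frac{\log(d-1)}{\log\log(md)+\log p+20}.
\]
If $m\geq2$ and both $p$ and $\log m$ are at most $(\log d)^{O(1)}$, then the
least such $b$ is in $\Theta(\log d/\log\log d)$.
\end{corollary}

Thus a representation with $O(\log\log d)$ axes, if there is one, must have
$p\log m\geq d^{\,\Omega(1/\log\log d)}$.

\subsection{Direct products}

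The bounds in \cite{CIMR} place the cubicity of $K_q^{\times d}$ between
$d(q-2)/2$ and $d(d-1)q\log q$. Its authors suggested that the lower bound might
give the right order. In fact neither bound does.

\begin{theorem}
\label{theoremDirect}
For $d\geq2$ and $q\geq5$,
\[
\tfrac12\,d\floor{q/2}\log\ceil{q/2}\ \leq\ \cubicity(K_q^{\times d})\ \leq\
dq\ceil{\log q}.
\]
The upper bound holds for all $q\geq2$.
\end{theorem}

It is shown in \cite{CIMR} that
$\cubicity(G^{\times d})\leq d\cubicity(G)+\cubicity(K_{\chi(G)}^{\times d})$.
Hence the linear growth proved there for boxicity extends to cubicity.

\begin{corollary}
For every fixed graph $G$, $\cubicity(G^{\times d})$ is in $O(d)$.
\end{corollary}

\appendix

\section{Preliminaries}

\begin{observation}
\label{observationType}
An order of type $(p,m)$ keeps this type when it is reversed or restricted to a
subset. A run remains increasing under every sufficiently small perturbation of
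its weight function.
\end{observation}

The next notion lets us treat realisers and box representations together.

\begin{definition}
Linear orders $<_1,\ldots,<_t$ on the $k$-subsets of $[n]$ are \emph{separating}
if, for every $(k+1)$-set $T$ and every $k$-set $S'\not\subseteq T$, there is an
$i$ such that $S'$ comes after all the $k$-subsets of $T$ in $<_i$.
\end{definition}

\begin{observation}
\label{observationSeparating}
A realiser of $B_n(k,k+1)$ of size $t$ and type $(p,m)$ gives $t$ separating
orders of type $(p,m)$. A $b$-box representation of $K_2^{\Box n}$ of type
$(p,m)$ gives $2b$ such orders.
\end{observation}

\begin{proof}
Let $S'\not\subseteq T$. Some member of a realiser puts $S'$ after $T$, and so
after all the $k$-subsets of $T$.

For a box representation, take on each axis the order by non-decreasing left
endpoints and the order by non-increasing right endpoints. On some axis the
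intervals of $S'$ and $T$ are disjoint, while the interval of each $k$-subset of
$T$ meets that of $T$. One of the two orders of this axis therefore puts $S'$
after all these subsets.
\end{proof}

Sperner's theorem \cite{Sperner} says that an antichain of subsets of a
$\mu$-set has at most $\binom{\mu}{\floor{\mu/2}}\leq2^{\mu}/\sqrt{\mu}$
members. We use it in the following form.

\begin{lemma}
\label{lemmaSperner}
Let $H_1,\ldots,H_s$ be $\mu$-element subsets of a finite set $J$, not
necessarily disjoint. Let $\calA$ be a family of more than
$(s/\sqrt{\mu})\,2^{|J|}$ subsets of $J$. Then $\calA$ has members
$X'\subset X$ such that $X\setminus X'$ meets every $H_i$.
\end{lemma}

\begin{proof}
Put $\calA_0=\calA$. Let $\calA_i$ consist of those $X\in\calA_{i-1}$ which have
a proper subset $X'\in\calA_{i-1}$ with $X\setminus X'\subseteq H_i$. The
members of $\calA_{i-1}\setminus\calA_i$ with a given trace on $J\setminus H_i$
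form an antichain. Hence $|\calA_{i-1}\setminus\calA_i|\leq2^{|J|}/\sqrt{\mu}$,
and $\calA_s$ is non-empty. Starting from any $X_s\in\calA_s$, we find
$X_s\supsetneq X_{s-1}\supsetneq\cdots\supsetneq X_0$ with $X_i\in\calA_i$ and
$X_i\setminus X_{i-1}\subseteq H_i$. Take $X=X_s$ and $X'=X_0$.
\end{proof}

\section{Proofs}

\subsection{Cartesian products}

\subsubsection{Weighted systems}

We first isolate the structure on which the induction runs.

\begin{definition}[System]
A \emph{system} consists of a finite set $A$, positive weights $u_i:A\to\R$
indexed by a possibly empty set $I$, a non-empty family $\calC$ of subsets of
$A$, and a set $D(X)\subseteq A$ for each $X\in\calC$. These must satisfy the
following condition.
\begin{itemize}
\item[$(*)$] For any two distinct $X,X'\in\calC$, there is at most one
$b\in D(X)$ such that $u_i(X')\leq u_i(X)+u_i(b)$ holds for all $i\in I$.
\end{itemize}
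The \emph{degree} of the system is $\min_{X\in\calC}|D(X)|$. Its
\emph{deficiency} is $|A|-\log|\calC|$, which is never negative.
\end{definition}

Condition $(*)$ is preserved when we discard members of $\calC$ or shrink the
sets $D(X)$. It is also preserved by \emph{fixing} a set $J\subseteq A$. This
means keeping only the members with one most frequent trace on $J$, and then
deleting the elements of $J$ from $A$, from these members and from their sets
$D(X)$. If $\calC$ has at most $2^{|J|-g}$ traces on $J$, then fixing $J$ lowers
the deficiency by at least $g$. In particular, fixing never raises it.

\begin{lemma}
\label{lemmaSystem}
Let $t\geq1$, $n\geq2t$ and $\lambda\geq\max\{t,\log n\}$. A system with
$|A|\leq n$, $|I|=t$ and deficiency at most $3t\lambda$ has degree less than
$2^{12t+2}\lambda^{t+1}$.
\end{lemma}

\begin{proof}
Put $\mu=t^24^{t+1}$ and $\gamma=t/(2\lambda)$. Note that $\mu\leq2^{4t+2}$ and
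$\gamma\leq1/2$. If the lemma fails, then the degree is at least
\begin{equation}
\label{equationStart}
2^{6t}(4\lambda)^t\lambda\mu .
\end{equation}

We describe a step which applies whenever $I\neq\emptyset$ and the current
degree $\Delta$ is at least $4\lambda\mu$. In that situation $|A|\geq\mu$. For
$i\in I$, let $H_i$ consist of $\mu$ elements of $A$ of largest $u_i$-weight,
and let $\theta_i$ be the least $u_i$-weight in $H_i$. Put
\[
J_i=\{a\in A: u_i(a)\geq\theta_i/n\},\qquad J=\bigcup_{i\in I}J_i .
\]
Then $H_i\subseteq J_i$ and $u_i(A\setminus J)<\theta_i$.

We claim that $\calC$ has at most $2^{|J|-t-1}$ traces on $J$. Suppose not.
Since $t/\sqrt{\mu}=2^{-t-1}$, Lemma~\ref{lemmaSperner} gives $X,X'\in\calC$
such that $X'\cap J\subset X\cap J$ and $X\setminus X'$ meets every $H_i$. Then
\[
u_i(X')\leq u_i(X)-\theta_i+u_i(A\setminus J)<u_i(X)
\qquad\text{for all } i\in I .
\]
This contradicts $(*)$, because $|D(X)|\geq2$. The step now has two cases.

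\medskip\noindent
\emph{Case 1: at least half of the members satisfy
$|D(X)\cap J|\leq\gamma\Delta$.}
Keep these members and fix $J$. By the claim, the deficiency falls by at least
$(t+1)-1=t$. The new degree is at least
$(1-\gamma)\Delta\geq4^{-\gamma}\Delta=2^{-t/\lambda}\Delta$.

\medskip\noindent
\emph{Case 2: otherwise.}
There is an $i\in I$ such that at least $|\calC|/(2t)$ members satisfy
$|D(X)\cap J_i|\geq\gamma\Delta/t=\Delta/(2\lambda)$. Keep these members,
replace each $D(X)$ by $D(X)\cap J_i$, and fix $H_i$. The new degree is at least
$\Delta/(2\lambda)-\mu\geq\Delta/(4\lambda)$.

Every remaining element has $u_i$-weight at most $\theta_i$, so all the values
$u_i(X)$ lie in $[0,n\theta_i]$. Cut this range into $n^2$ intervals of length
$\theta_i/n$, and keep the members whose value lies in one most popular
interval. Every $b\in D(X)$ has $u_i(b)\geq\theta_i/n$. Hence
$u_i(X')\leq u_i(X)+u_i(b)$ now holds for all $X,X'\in\calC$ and all
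$b\in D(X)$. We may therefore delete $i$ from $I$ without violating $(*)$. The
deficiency has risen by at most $\log(2tn^2)\leq3\lambda$.

\medskip
Repeat the step for as long as it applies. Case 2 occurs at most $t$ times, so
the deficiency never exceeds $6t\lambda$. As the deficiency cannot become
negative, Case 1 occurs at most $6\lambda$ times, and these steps together cost
a factor of at most $2^{6t}$ in the degree. By \eqref{equationStart}, the degree
is always at least $(4\lambda)^{|I|}\lambda\mu$. So the process stops only when
$I=\emptyset$, and the degree is then at least $\lambda\mu\geq2$.

For $I=\emptyset$, condition $(*)$ now forces $|\calC|=1$. Hence $|A|$ equals
the deficiency, and $|A|\leq6t\lambda<\lambda\mu$. This is impossible, since the
degree is at most $|A|$.
\end{proof}

\subsubsection{The lower bound}

Next we extract a system from separating orders. The difficulty is that the
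$k$-subsets of a set $T$ may lie in different runs. The weight function of one
of them need not say anything about the positions of the others.

\begin{lemma}
\label{lemmaSeparating}
Let $n=2k+1\geq3$. If there are $t$ separating orders of type $(p,m)$ on the
$k$-subsets of $[n]$, then $n\leq(2^{20}p\log(mn))^{t+1}$.
\end{lemma}

\begin{proof}
Put $\lambda=\log(mn)$ and suppose that $n>(2^{20}p\lambda)^{t+1}$. Then
$t\leq\log n\leq\lambda$, $n\geq2t$ and $k+1\geq p2^{2t+1}$. Fix the strands and
runs of each order. For each run, fix a weight function that increases along it
and gives distinct weights to the elements of $[n]$. This is possible by
Observation~\ref{observationType}.

\medskip\noindent\emph{Good edges.}
An \emph{edge} is a pair $(S,b)$ with $|S|=k$ and $b\notin S$. Its
\emph{$i$-rank} is the number of $k$-subsets of $T=S\cup\{b\}$ which lie in the
same strand of $<_i$ as $S$ and do not precede $S$. Each $T$ arises from $k+1$
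edges, and at most $p$ of these have any given $i$-rank. So for every $x>0$, the
proportion of edges of $i$-rank at most $x$ is at most $px/(k+1)$.

Let $j_i=j_i(S,b)$ be the least integer $j\geq0$ for which the $i$-rank exceeds
$(k+1)/(p2^{j+1})$. For a uniformly random edge and $j\geq1$ we have
$\Pr[j_i\geq j]\leq2^{-j}$. Hence the mean of $j_i$ is at most $1$. Call an edge
\emph{good} if $j_1+\cdots+j_t\leq2t$. By Markov's inequality, at least half of
the edges are good. Each $k$-set is in $k+1$ edges, so at least a third of the
$k$-sets are in at least $(k+1)/4\geq n/8$ good edges. Call these sets
\emph{rich}.

\medskip\noindent\emph{Bands and labels.}
For $0\leq j\leq2t$, put $h_j=\floor{(k+1)/(p2^{j+1})}$. Then $h_j\geq1$, and so
$h_j\geq n/(p2^{j+3})$. Given a run, list the elements of $[n]$ by increasing
weight and cut the list into consecutive groups of size $h_j$, the last one
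possibly smaller. These are the \emph{$j$-bands} of the run. There are at most
$p2^{j+3}$ of them.

The \emph{label} of a good edge $(S,b)$ records, for each $i$, the number $j_i$
and the index of the $j_i$-band that contains $b$. Here the bands are those of
the run of $<_i$ in which $S$ lies. The number of possible labels is at most
\[
\sum_{j_1+\cdots+j_t\leq2t}\ \prod_{i=1}^{t}p2^{j_i+3}
\ \leq\ \binom{3t}{t}p^t2^{5t}\ \leq\ (2^8p)^t=:Q .
\]
For each rich $S$, choose a label carried by at least $n/(8Q)$ of its good edges
$(S,b)$. Let $D(S)$ be the set of the corresponding elements $b$.

\medskip\noindent\emph{The system.}
Classify the rich sets by their chosen label and by their runs in the $t$
orders. There are at most $(pm)^tQ$ classes, and $\binom nk\geq2^n/(n+1)$. So
some class has at least
\[
\frac{2^n}{3(n+1)(pm)^tQ}\ \geq\ \frac{2^n}{n^3m^t}\ \geq\ 2^{\,n-3t\lambda}
\]
members. For each $i$, this class determines a run $R_i$ with weight function
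$w_i$, a number $j_i$, and a $j_i$-band $B_i$ of $R_i$. Choose a real number
$\beta_i$ which is smaller than every $w_i$-weight in $B_i$ and larger than
every $w_i$-weight in the earlier bands. Put
\[
A=B_1\cap\cdots\cap B_t,\qquad u_i(a)=w_i(a)-\beta_i>0\quad(a\in A).
\]
Keep the members $S$ of the class that have one most frequent trace on
$[n]\setminus A$. Let $\calC$ be the family of their traces $X=S\cap A$, and put
$D(X)=D(S)$, which is a subset of $A$. Then $|\calC|\geq2^{|A|-3t\lambda}$.

We verify $(*)$ with $I=[t]$. Let $X\neq X'$ be the traces of $S$ and $S'$. At
most one $b\in D(S)$ satisfies $S'\subseteq S\cup\{b\}$. Take any other
$b\in D(S)$ and put $T=S\cup\{b\}$. Some order $<_i$ places $S'$ after all the
$k$-subsets of $T$.

The $i$-rank of $(S,b)$ exceeds $h_{j_i}$. So there are at least $h_{j_i}$
elements $a\in S$ for which $T\setminus\{a\}$ follows $S$ in its strand. These
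sets lie between $S$ and $S'$, and both $S$ and $S'$ belong to $R_i$. A run is a
consecutive part of its strand, so these sets belong to $R_i$ as well. Therefore
\[
w_i(S)\ <\ w_i(S)+w_i(b)-w_i(a)\ <\ w_i(S')
\]
for each of these elements $a$. In particular, they are all lighter than $b$.
The band $B_i$ contains $b$ and has at most $h_{j_i}$ elements. Hence one of
them lies in an earlier band, and so has $w_i(a)<\beta_i$. Since $S$ and $S'$
have the same size and agree outside $A$, we obtain
\[
u_i(X')-u_i(X)=w_i(S')-w_i(S)>w_i(b)-\beta_i=u_i(b).
\]
This proves $(*)$.

The system has deficiency at most $3t\lambda$ and degree at least $n/(8Q)$. By
Lemma~\ref{lemmaSystem},
\[
n<8\,(2^8p)^t\,2^{12t+2}\lambda^{t+1}\leq(2^{20}p\lambda)^{t+1},
\]
contrary to our assumption.
\end{proof}

\restate{Theorem \ref{theoremLower}} Let $n=2k+1\geq3$. If $B_n(k,k+1)$ has a
realiser of size $t$ and type $(p,m)$, then $n\leq(2^{20}p\log(mn))^{t+1}$.

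\begin{proof}
Combine Observation~\ref{observationSeparating} with
Lemma~\ref{lemmaSeparating}.
\end{proof}

\subsubsection{The upper bound}

Call $z\in\{-1,0,1\}^n$ \emph{relevant} if it has a positive entry and the sum
of its entries is at least $-1$.

\begin{lemma}
\label{lemmaWeights}
If $n\leq\prod_{s=2}^{t}\floor{s/2}$, then there are positive vectors
$w_1,\ldots,w_t\in\R^n$ such that every relevant $z$ satisfies $w_i\cdot z>0$
for some $i$. They can be chosen so that $w_i\cdot z\neq0$ for all $i$ and all
non-zero $z\in\{-1,0,1\}^n$.
\end{lemma}

\begin{proof}
The second property follows from the first by a small perturbation. The first is
preserved when coordinates are deleted, and it is trivial for $t=n=1$. So it
suffices to pass from $t$ vectors in $\R^n$ to $t+1$ vectors in $\R^{qn}$, where
$q=\floor{(t+1)/2}$.

Split the coordinates into $q$ blocks of size $n$. Choose $\varepsilon>0$ so
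that the entries of $\varepsilon w_1$ sum to less than $1$. On block $j$, let
the new vector with index $2j-1$ be $\mathbf 1-\varepsilon w_1$. On the same
block, let the other $t$ new vectors be $w_1,\ldots,w_t$ in some order, with
index $2j$ receiving $w_1$. Finally, for each $j$, multiply block $j$ of the
vectors $2j-1$ and $2j$ by a large constant. Their signs on $z$ are then decided
by the part $z^j$ of $z$ in block $j$, whenever $z^j\neq0$.

Let $z$ be relevant. If some $z^j$ has positive sum, then vector $2j-1$ is
positive on $z$. If some $z^j\neq0$ has sum zero, then the vectors $2j-1$ and
$2j$ have opposite non-zero signs on $z$. In the remaining case, every non-zero
$z^j$ has negative sum. Then exactly one $z^j$ is non-zero, and it is relevant.
One of the copies of $w_1,\ldots,w_t$ in that block is positive on it.
\end{proof}

\restate{Theorem \ref{theoremUpper}} Let $n\leq\prod_{s=2}^{t}\floor{s/2}$. Then
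every $B_n(k,k+1)$ has a realiser of size at most $t$ and type $(1,1)$, and
$K_2^{\Box n}$ has a $(t+2)$-box representation of type $(1,2)$.

\begin{proof}
Take the weights of Lemma~\ref{lemmaWeights}. They are positive, so sorting by
any one of them gives a linear extension. If $S$ and $T$ are incomparable in
$B_n(k,k+1)$, then $\mathbf 1_S-\mathbf 1_T$ is relevant. Hence $w_i(S)>w_i(T)$
for some $i$, and the extensions form a realiser.

For the box representation, scale the weights so that $w_i([n])<1$. On axis
$i\in[t]$, give $S$ the interval
\[
\big[\,|S|-w_i(S),\ |S|-w_i(S)+1\,\big].
\]
Sets whose sizes differ by two or more receive disjoint intervals. If
$|T|=|S|+1$, the intervals meet exactly when $w_i(S)\leq w_i(T)$, and this holds
for all $i$ exactly when $S\subset T$. The endpoints are weight functions.

It remains to separate sets of equal size. We add one axis for each parity. On
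it, a set $S$ whose size has that parity is the single point
$\sum_{a\in S}2^a$, and every other set is the interval $[-1,2^{n+1}]$. Adjacent
sets meet on both new axes. The endpoints on these axes are sorted by two runs.
\end{proof}

\restate{Corollary \ref{corollaryCartesian}} Let $G$ be a fixed graph with an
edge, and let $d\geq3$. Every $b$-box representation of $\Gcd$ of type $(p,m)$
satisfies $2b+1\geq\log(d-1)/(\log\log(md)+\log p+20)$. If $m\geq2$ and both $p$
and $\log m$ are at most $(\log d)^{O(1)}$, then the least such $b$ is in
$\Theta(\log d/\log\log d)$.

\begin{proof}
Let $uv$ be an edge of $G$, and let $n$ be the largest odd number not exceeding
$d$. The set $\{u,v\}^n\times\{u\}^{d-n}$ induces $K_2^{\Box n}$, and weight
functions restrict to weight functions on it. By
Observation~\ref{observationSeparating} and Lemma~\ref{lemmaSeparating},
$d-1\leq(2^{20}p\log(md))^{2b+1}$. This is the lower bound.

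For the upper bound we follow the reduction in \cite{CIMR} and keep track of the
type. For every map $\phi:V(G)\to\{0,1\}$, give $x$ the box of
$(\phi(x_1),\ldots,\phi(x_d))$ from Theorem~\ref{theoremUpper}. Adjacent
vertices receive intersecting boxes. If $x$ and $y$ differ in two positions,
then some $\phi$ preserves both differences, because a graph with at most two
edges is bipartite. For this $\phi$ the two boxes are disjoint.

Next take $f:V(G)\to\R^c$, with $c=\cubicity(G)$, such that distinct vertices
are adjacent exactly when their images are at distance at most $1$ in the
supremum norm. Give $x$ the unit cube centred at $f(x_1)+\cdots+f(x_d)$. These
cubes treat correctly every pair that differs in exactly one position.

The product of all these boxes represents $\Gcd$ and has $O(\log d/\log\log d)$
axes. On each axis the endpoints either form a weight function or are pulled
back from a parity axis. Breaking ties by a small injective weight function
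shows that the type is $(1,2)$.
\end{proof}

\subsection{Direct products}

We identify a unit cube with its centre. A $c$-cube representation is then a
list of $c$ real functions on the vertices, such that two distinct vertices are
non-adjacent exactly when some function differs on them by more than $1$.

\begin{lemma}
\label{lemmaTwoFactors}
For $r\geq2$ and $s\geq3$, $\cubicity(K_r\times K_s)\geq\frac12r\log s$.
\end{lemma}

\begin{proof}
View the vertices as the cells of an array with $r$ rows and $s$ columns. Two
cells are non-adjacent exactly when they share a row or a column. Say that a
function $f$ of the representation \emph{splits} a row if $f(y)-f(x)>1$ for two
cells $x,y$ of that row.

Any two cells of a row have a common neighbour. So the values of $f$ on a row
lie in two unit intervals, and they lie in one if $f$ does not split the row. If
a row is split by $g$ functions, its points are therefore covered by $2^g$ unit
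cubes. Each of these contains at most one of the points. Hence $g\geq\log s$.

It remains to show that no function $f$ splits three rows. Suppose that
$f(y_i)-f(x_i)>1$ for $i=1,2,3$, where the three pairs lie in three different
rows and $f(x_1)\leq f(x_2)\leq f(x_3)$. For $i<j$ we have $f(y_j)-f(x_i)>1$, so
$x_i$ and $y_j$ share a column. This applies to the pairs $(x_1,y_2)$,
$(x_1,y_3)$ and $(x_2,y_3)$. Thus $x_2$ and $y_2$ share a column as well as a
row, which is a contradiction.
\end{proof}

\restate{Theorem \ref{theoremDirect}} For $d\geq2$ and $q\geq5$,
$\frac12d\floor{q/2}\log\ceil{q/2}\leq\cubicity(K_q^{\times d})
\leq dq\ceil{\log q}$. The upper bound holds for all $q\geq2$.

\begin{proof}
Encode the symbols of $[q]$ by distinct binary words of length $\ceil{\log q}$,
and read positions modulo $d$. For each position $i$, symbol $v$ and digit
$\ell$, define a function as follows. Its value at $x$ is $0$ if $x_i\neq v$.
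Otherwise it is $1$ or $-1$, according to the $\ell$-th digit of $x_{i+1}$. Two
adjacent vertices cannot both have $v$ in position $i$, so their values differ
by at most $1$. Two distinct non-adjacent vertices $x$ and $y$ agree in some
position and differ in another. Hence $x_i=y_i$ and $x_{i+1}\neq y_{i+1}$ for
some $i$, and one of the functions differs on them by $2$. This proves the upper
bound.

For $d=2$, the lower bound follows from Lemma~\ref{lemmaTwoFactors} with
$r=s=q$. Let $d\geq3$. For $i\in[d]$ and symbols $v\leq\floor{q/2}<c$, let
$x(i,v,c)$ have $v$ in position $i$ and $c$ elsewhere. The vertices $x(i,v,c)$
and $x(i',v',c')$ differ in every position exactly when $(i,v)\neq(i',v')$ and
$c\neq c'$. So these vertices induce $K_r\times K_s$ with $r=d\floor{q/2}$ and
$s=\ceil{q/2}$, and Lemma~\ref{lemmaTwoFactors} applies.
\end{proof}

\end{document}
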